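# Range of Validity of the Semiclassical Approximation with Back-Reaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find how large a mass fluctuation an evaporating black hole can have before the matter state on a late hypersurface depends on it. The threshold is $\Delta S\sim\sqrt N$, where $\Delta S$ is the change in the Bekenstein–Hawking entropy and $N$ is the number of matter fields. For $\Delta S\gg N$ the fidelity of the two matter states is $e^{-\Delta S}$, to leading order in the exponent. We derive this without linearizing in the mass difference, for a family of solvable two-dimensional theories and for s-waves in the four-dimensional Vaidya model of evaporation. In the latter, Planck-mass fluctuations make the states orthogonal in spite of the back-reaction.

---

Whether quantum gravity can matter at the horizon of a large black hole [1] was given a quantitative test by Keski-Vakkuri, Lifschytz, Mathur and Ortiz [2]. They compared the matter states that two black holes of nearly equal mass induce on one spatial geometry. On S-hypersurfaces, which meet the infalling matter near the horizon and also catch much of the Hawking radiation, an exponentially small $\Delta M$ made the states nearly orthogonal. The same was found in four dimensions (4D) [3]. Bose, Parker and Peleg [4] included the back-reaction in a two-dimensional (2D) model. They argued that the scalar product then stays close to one up to Planckian $\Delta M$, and they conjectured that back-reaction restores the semiclassical approximation in 4D as well. The role of turning points of the gravitational variables was pointed out in Ref. [5].

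The calculation of Ref. [4] is linear in $\Delta M$ and keeps only the part of the hypersurface inside the apparent horizon. It therefore does not give the deviation of the scalar product from one, nor the value of $\Delta M$ at which the test is failed. In this work we solve the nonlinear matching problem out to spatial infinity, prove that the solution is unique, and bound the overlap of the states from both sides. We do this for a family of 2D theories containing that of Ref. [4], and then test the 4D conjecture.

We use the criterion of Refs. [2–4]. Let $\mathcal M$ and $\bar{\mathcal M}$ be formed by null shells of masses $M$ and $\bar M=M+\Delta M>M$, with $N$ massless scalar fields in the vacuum on $\Im^-$. Let $\Sigma$ be the part of an S-hypersurface of $\mathcal M$ that lies outside the shell, which is also the part compared in Refs. [3,4]. A *partner* of $\Sigma$ is a $C^1$ hypersurface $\bar\Sigma$ of $\bar{\mathcal M}$ with the same intrinsic geometry and, far from the hole, the same sign of the normal derivative of the dilaton (of the area, in 4D). The last condition selects the WKB branch, as in Ref. [2].

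The two space-times then define two states of the left- and right-moving currents on $\Sigma$. These states are mixed, so the squared scalar product is replaced by the fidelity $F$ [6], taken as the limit over bounded portions of $\Sigma$. We need three standard facts [6,7].

* However the hypersurfaces are continued through the shell, $|\langle0|\bar0\rangle|^2\le F$.
* Any measurement, with probabilities $p_n$ and $\bar p_n$, gives $F\le(\sum\sqrt{p_n\bar p_n})^2$.
* $F\ge e^{-S_{\rm rel}}$, where $S_{\rm rel}$ is the relative entropy.

We will show that

$$
c\,\frac{(\Delta S)^2}{N+\Delta S}\le-\ln F\le C\,\frac{(\Delta S)^2}{N+\Delta S},
\qquad
\frac{-\ln F}{\Delta S}\to1\quad\text{as}\quad\frac{\Delta S}{N}\to\infty. \tag{1}
$$

Here and below $c$ and $C$ are positive numerical constants, which may change from line to line.

The 2D theories are those of Ref. [8]. Their action is the CGHS action [9] plus the Polyakov term plus

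$$
\frac{\kappa}{2\pi}\int d^2x\sqrt{-g}\,\big[(1-2\xi)(\nabla\phi)^2+(\xi-1)\phi R\big],\qquad \kappa=\frac{N\hbar}{12},\quad 0\le\xi\le\tfrac12 .
$$

The model of Refs. [4,10] is $\xi=0$, and the RST model [11] is $\xi=1/2$. We set $\lambda=1$ and $k=\kappa/4$, and put the shell at $x^+=1$. In Kruskal gauge, $ds^2=-e^{2\phi}dx^+dx^-$, the evaporating solution is

$$
\Omega\equiv e^{-2\phi}+\xi\kappa\phi=-x^+x^--M(x^+-1)\,\theta(x^+-1)-k\ln(-x^+x^-). \tag{2}
$$

We keep the weak-coupling region $-x^+x^-\ge B\gg k$, reflect the fields at its boundary, and assume $L\equiv\ln(M/B)\ge1$. In this region $\Omega$ determines $\phi$. Two curves thus have the same intrinsic geometry exactly when $\Omega$ is the same function of the flat length $\int\sqrt{-dx^+dx^-}$ on both, and $\xi$ drops out of the problem. The entropy is $S=2M/\hbar$, and we define

$$
\epsilon\equiv\Delta M/k=24\,\Delta S/N. \tag{3}
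$$

The S-hypersurface that catches a fraction $\gamma$ of the radiation is [2,4]

$$
x^-+M=-\alpha^2x^+-2\alpha\sqrt M,\qquad \alpha=\sqrt M\,e^{-\gamma M/k}.
$$

We fix $0<\gamma<1$ and put $b=k/4M$ and $\sigma=2e^{-\gamma/4b}$. We take $\Delta M/M=4b\epsilon$ below a small numerical constant, and $b$ below a constant depending on $\gamma$. Note that $\epsilon$ need not be small.

To the future of the shell we use the coordinates $z=\sigma Mx^+/k$ and $w=-(x^-+M)/\sigma M$. Then $-dx^+dx^-=k\,dz\,dw$ and

$$
\Omega=M+k\ln(\sigma/k)+kW,\qquad W=zw-\ln z-\ln(1+\sigma w), \tag{4}
$$

while $\Sigma$ is the half-line

$$
w=1+bz,\qquad z\ge z_0=\sigma/4b. \tag{5}
$$

In $\bar{\mathcal M}$ we define $\bar z,\bar w,\bar W$ in the same way, with $\bar M$ and $\bar\sigma=\sigma e^{-\epsilon}$. The additive constant in (4) is then the same in both space-times. The matching conditions become $\bar W=W$ and $d\bar z\,d\bar w=dz\,dw$.

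We first show that evaporation leaves no freedom in the choice of partner. Let a prime denote $d/d\ell$, where $d\ell^2=dz\,dw$ and $\ell$ increases outward. Put $v=\ln z$, $P=W_zz'$ and $Q=W_ww'$. The normal derivative of $W$ is $\Pi=P-Q$, and

$$
W'=P+Q,\qquad \Pi^2=W'^2-4G(W,v),\qquad v'=\frac{n(W,v)}{Q}>0, \tag{6}
$$

with $G=W_zW_w$ and $n=W_w/z$. A zero of $\Pi$ is a turning point. The following statement uses only the form of (6).

*Let $n$ be smooth and positive, and let $G$ be nondecreasing in $v$. Suppose that a curve has $\Pi_1<0$ for $\ell<\ell_*$ and $\Pi_1>0$ for $\ell>\ell_*$, and that $\partial_vG>0$ at its turning point. Then a $C^1$ curve with the same $W(\ell)$, with $\Pi_2<0$ at the inner end and $\Pi_2>0$ near the outer end, coincides with the first.*

To prove this, note that $Q_2-Q_1=(\Pi_1-\Pi_2)/2$, so that

$$
(v_1-v_2)'=\frac{n_1-n_2}{Q_1}+\frac{n_2}{2Q_1Q_2}(\Pi_1-\Pi_2).
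$$

The first term is a locally bounded multiple of $v_1-v_2$. Multiplying $v_1-v_2$ by a positive integrating factor gives a function $d$ whose derivative has the sign of $\Pi_1-\Pi_2$.

On a maximal interval where $d>0$ we have $|\Pi_2|\ge|\Pi_1|$, strictly at $\ell_*$. Hence $\Pi_2$ has a fixed sign there. If it is negative, then $d'\ge0$ and the interval reaches the outer end. If it is positive, then $d'\le0$ and the interval reaches the inner end. Both contradict the assumed signs.

On a maximal interval where $d<0$ we have $|\Pi_2|\le|\Pi_1|$. This interval cannot contain $\ell_*$, where $\Pi_2^2$ would be negative. If it lies outside $\ell_*$, then $d$ starts from zero with $d'\ge0$. If it lies inside, then $d$ ends at zero with $d'\le0$. Both contradict $d<0$. Therefore $v_1=v_2$.

For the function (4),

$$
\Big(\frac{\partial G}{\partial z}\Big)_W=\frac{W_{zz}W_w^2-W_{ww}W_z^2}{W_w}=\frac{1+2\sigma w-2\sigma/z}{W_w(1+\sigma w)^2}. \tag{7}
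$$

In $\bar{\mathcal M}$, both (7) and $n$ are positive in the region $\bar x^+\ge1$, $-\bar x^-\ge3\bar M/4$, since there $\bar\sigma/\bar z\le4b$ and $\bar\sigma\bar w\ge-1/4$. Because $\bar W$ decreases with $\bar z$ on the edge $-\bar x^-=3\bar M/4$, each level curve in this region is a graph over a half-line in $\bar z$. So $G$ increases with $v$ throughout it.

Every partner lies in this region. Indeed, $W'<0$ at the inner end of $\Sigma$, which is impossible before the shell and which also implies $\Pi<0$. Moreover $\Omega>M-k\ln M$ at that end. This exceeds the value of $\bar\Omega$ at every point with $\bar x^+\ge1$ and $-\bar x^-\le3\bar M/4<M$. Finally, $\bar x^+$ and $-\bar x^-$ increase outward. It is therefore enough to construct one partner with a single turning point.

Let

$$
a=\ln\frac{\bar z}{z},\qquad s=\ln\frac{1+\bar\sigma\bar w}{1+\sigma w},
$$

and let a dot denote $z\,d/dz$ along (5). The condition $\bar W=W$ reads $\bar z\bar w=zw+a+s$, or

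$$
e^s(1+\sigma w)=1+\bar\sigma e^{-a}\Big(w+\frac{a+s}{z}\Big). \tag{8}
$$

With $\bar y=\bar z\bar w$, equality of lengths reads $(1+\dot a)[\dot{\bar y}-\bar y(1+\dot a)]=bz^2$, or

$$
(1-z)\dot a-a=\mathcal R,\qquad \mathcal R= s-\dot s+(a+s)\dot a+\frac{bz^2\dot a^2}{1+\dot a}. \tag{9}
$$

These equations are exact. We solve them in the complex domain $\mathcal D=\{|\arg z|<\pi/4,\ |z|>z_0/2\}$, for holomorphic $\mathcal R$ with the norm

$$
\|\mathcal R\|=\sup_{\mathcal D}\frac{|\mathcal R|}{\mu},\qquad \mu(z)=\min\big\{1,\sqrt{\sigma(1+|z|)}\big\}.
$$

The image of $\mathcal D$ under $z\to1/z$ is convex. For given $\mathcal R$, the solution of the first equation in (9) that is regular at $z=1$ is

$$
a(z)=-\int_0^1\mathcal R(z_p)\,dp,\qquad \frac1{z_p}=1-p+\frac pz .
$$

It satisfies

$$
|a|\le3\sqrt\sigma\,\|\mathcal R\|,\qquad |\dot a|\le\frac{C\mu}{1+|z|}\,\|\mathcal R\|. \tag{10}
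$$

The first bound follows from $|z_p|\le1/(1-p)$. The second follows from $\dot a=(\mathcal R+a)/(1-z)$ outside the disc $|1/z-1|\le1/2$, and from the maximum principle inside it.

Next write $s=s_0+s_1$, with $s_0=\ln[(1+\bar\sigma w)/(1+\sigma w)]$. Equation (8) becomes

$$
e^{s_1}=1+\nu(e^{-a}-1)+\chi e^{-a}(a+s_0+s_1),\qquad
\nu=\frac{\bar\sigma w}{1+\bar\sigma w},\quad \chi=\frac{\bar\sigma}{z(1+\bar\sigma w)}. \tag{11}
$$

In $\mathcal D$ we have $|\nu|,|\dot\nu|\le\mu^2$ and $|\chi|,|\dot\chi|\le16b$. Since $\partial s_0/\partial\epsilon=-\nu$, also $|s_0|,|\dot s_0|\le\epsilon\mu^2$. For $\|\mathcal R\|\le6\epsilon$ the quantities $a$, $\chi$ and $\chi s_0$ are uniformly small. The implicit function theorem then gives a unique small solution $s_1$ of (11), holomorphic in the data. From (11) and its derivative,

$$
|s_1|+|\dot s_1|\le C\big[(\mu^2+b)(|a|+|\dot a|)+b\epsilon\mu^2\big]\le C(\sqrt\sigma+b)\,\epsilon\mu .
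$$

By (10), the last two terms in (9) are bounded by $C\sqrt\sigma\,\epsilon^2\mu$ and $Cb\epsilon^2\mu$.

The second equation in (9) is thus a fixed-point problem for $\mathcal R$. Its right side is $s_0-\dot s_0$, of norm at most $2\epsilon$, plus a remainder. On the ball $\|\mathcal R\|\le6\epsilon$ the remainder is holomorphic in $\mathcal R$ and has norm at most $C(1+\epsilon)(b+\sqrt\sigma)\,\epsilon$. The factor $(1+\epsilon)(b+\sqrt\sigma)$ is small by our assumptions. By Cauchy's estimate the map is a contraction of the ball $\|\mathcal R\|\le3\epsilon$. Its fixed point is unique, and hence real for real $z$.

On this solution

$$
\frac{\Pi\,\dot\ell}{z}=\frac{\dot W-2\bar W_{\bar w}\dot{\bar w}}{z}=1-\frac1z+\frac{2bz\dot a}{1+\dot a}+O(b\sigma)=1-\frac1z+O(b\epsilon+b\sigma).
$$

By Rouché's theorem $\Pi$ has one simple zero, near $z=1$. Also $d\bar w/dw=e^{-a}/(1+\dot a)$, and integrating from $z=1$ gives $\bar w/w=1+O(\epsilon\sqrt\sigma)$. We have shown that *$\Sigma$ has exactly one partner, and along all of it*

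$$
\bar x^+=\frac{M}{\bar M}\,e^{\epsilon}x^+\big[1+O(\epsilon\sqrt\sigma)\big],\qquad
\bar x^-+\bar M=\frac{\bar M}{M}\,e^{-\epsilon}(x^-+M)\big[1+O(\epsilon\sqrt\sigma)\big]. \tag{12}
$$

This is a translation of asymptotic time by $\epsilon-\ln(\bar M/M)$, essentially the time the heavier hole needs to radiate $\Delta M$. The condition of equal asymptotic times used in Ref. [2] therefore cannot be imposed once the hole evaporates.

To first order, the rescaling of $x^+$ in (12) is the one found in Ref. [4]. The linearized solution given there is, to leading order, $a=\epsilon z/(1-z)$. It has a pole at the turning point, which is lost when $\alpha$ is set to zero. The regular solution rescales $x^-+M$ as well, and this is what makes $F$ differ from one.

We now compare the states. Each vacuum is defined by the advanced time at which a ray left $\Im^-$. Up to a sign and a constant, this time is

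$$
\begin{aligned}
t&=\ln(1+\sigma w), & \bar t&=\ln(1+\bar\sigma\bar w) &&\text{for right-movers},\\
t&=-L-\ln x^+, & \bar t&=t-\epsilon-a &&\text{for left-movers}.
\end{aligned} \tag{13}
$$

The matching thus gives an increasing map $t=\eta(\bar t)$ on a set $I$ made of two half-lines. They are separated by a gap of length $\bar D$ in $\bar t$ and of length $D$ in $t$. Since $\bar z\bar w/zw\to1$, the difference $\eta-\bar t$ tends to the same constant at both ends. It does so exponentially, together with its derivatives.

For a lower bound on $F$ we use a result of Hollands and Panebianco [12]. Let $\eta$ be a smooth diffeomorphism of the projective line and $I$ an interval with end points $p,q$. For central charge $N$, the relative entropy on $I$ of the $t$-vacuum with respect to the $\bar t$-vacuum is

$$
S_{\rm rel}=-\frac N{12}\int_I\beta\,\{\eta,\bar t\}\,d\bar t+\frac N{12}\ln\frac{\eta'(p)\eta'(q)(p-q)^2}{[\eta(p)-\eta(q)]^2},\qquad
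\beta=\Big|\frac{(\bar t-p)(\bar t-q)}{p-q}\Big|, \tag{14}
$$

where the braces denote the Schwarzian derivative. The formula is Möbius invariant, so $I$ may contain the point at infinity. It is stated for the algebra of the stress tensor. It holds equally for the currents, because the vacuum-preserving conditional expectation onto that subalgebra [13] commutes with diffeomorphisms and so preserves both states.

Integrate (14) by parts twice and use $\int_I(\eta'-1)\,d\bar t=\bar D-D$. With $\Phi(x)=x-1-\ln x$ we obtain

$$
-\ln F\le\frac{N}{24}J,\qquad
J=\int_I\Big[\beta\Big(\frac{\eta''}{\eta'}\Big)^2+\frac4{\bar D}\,\Phi(\eta')\Big]d\bar t+4\,\Phi(D/\bar D). \tag{15}
$$

For (15) it is enough that $\eta-\bar t$ approach its limit as $1/\bar t$, with the corresponding decay of two derivatives. One extends $\eta$ smoothly across the gap, deforms it into a translation beyond any given bounded portion of $\Sigma$, and lets that portion grow. The values of $J$ then converge.

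If we put $a=0$ and $\bar w=w$ in (13), the map becomes $\eta_0=\ln[1+e^\epsilon(e^{\bar t}-1)]$ for $\bar t>0$, and $\eta_0=\bar t+\epsilon$ for $\bar t<-L-\epsilon$. On the first half-line $\eta_0'=1/(1-xe^{-\bar t})$, with $x=1-e^{-\epsilon}$. Expanding in $xe^{-\bar t}$ and integrating term by term gives

$$
J_0=\epsilon-{\rm Li}_2(x)+4\ln\Big(1+\frac\epsilon L\Big)-\frac{2\,[{\rm Li}_2(x)+{\rm Li}_3(x)]}{L+\epsilon}. \tag{16}
$$

For small $\epsilon$ this is $\epsilon^2\big(\tfrac14+\tfrac5{4L}+\tfrac2{L^2}\big)+O(\epsilon^3)$, and for large $\epsilon$ it is $\epsilon+O(\ln\epsilon)$. It lies between two constant multiples of $\epsilon^2/(1+\epsilon)$, uniformly in $L\ge1$.

To return to the exact map, let $\mathcal E=\ln(\eta'/\eta_0')$. For left-movers $\mathcal E=-\ln(1+\dot a)$, and for right-movers

$$
\mathcal E=\ln(1+\dot a)+\ln\Big[1+\frac{e^a-1+\sigma(a+s)/z}{1+\sigma w}\Big].
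$$

By (10) and Cauchy's estimate, $|\mathcal E|+|\dot{\mathcal E}|\le C\epsilon\sqrt\sigma\,(1+\sigma bz)^{-1/2}$ on $\Sigma$. From (13), $|\dot{\bar t}|\le C$ and $\beta/|\dot{\bar t}|\le C[1+\ln(z/z_0)]^2$ on both half-lines. Hence

$$
\int_I\big[\beta\,(d\mathcal E/d\bar t)^2+\mathcal E^2\big]d\bar t\le C\epsilon^2\sigma|\ln\sigma|^3 .
$$

The exact right-moving half-line is contained in $\bar t>0$, while $D=L+O(\sigma)$ and $\bar D-D=\epsilon[1+O(\sqrt\sigma)]$. We apply the triangle inequality in $L^2$ to the two integrals in (15), using $|d\sqrt{\Phi(e^y)}/dy|\le C(1+\sqrt\Phi)$ in the second. Since $\sigma$ is exponentially small in $1/b$ and $1+\epsilon\le1/b$, this gives

$$
-\ln F\le\frac N{24}\,J_0\,\big(1+C\sigma^{1/3}\big). \tag{17}
$$

To show that (17) has the right size, we find measurements that tell the states apart. Let $\bar t=h(t)$ be the inverse of $\eta$ on the right-movers, and put $\Theta=-2\{h,t\}$. This is the energy flux of the barred state with respect to $t$, in units of the Hawking flux. The following two statements hold for any smooth increasing $h$.

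*(i) If $\Theta\ge\theta$ on $1\le t\le2$, with $0<\theta\le1$, then $-\ln F\ge cN\theta^2$.*

*(ii) If $\Theta\to1$ uniformly on intervals of length $T\to\infty$, then $-\ln F\ge[1-o(1)]\,NT/24$.*

Consider the smeared current $j(f)$ of one field, normalized by $[j(f),j(g)]=i\int fg'dt$. Both states are Gaussian with zero mean. The values of $2\langle j(f)^2\rangle$ are

$$
V(f)=\int\frac{d\omega}{2\pi}|\omega||\hat f|^2,\qquad
\bar V(f)=V(f)+\frac1\pi\iint f(t)f(t_1)\Big[\frac1{(t-t_1)^2}-\frac1{Y^2}\Big]dt\,dt_1, \tag{18}
$$

where $Y=[h(t)-h(t_1)]/\sqrt{h'(t)h'(t_1)}$. As a function of $t$, $Y$ solves $Y''=\Theta Y/4$, with $Y=0$ and $Y'=1$ at $t_1$. By Sturm comparison the bracket in (18) increases with $\Theta\ge0$. For constant $\Theta$ it equals $\tau^{-2}-\Theta/[4\sinh^2(\sqrt\Theta\,\tau/2)]$, where $\tau=t-t_1$, and its integral over $\tau$ is $\sqrt\Theta$.

In case (i) the bracket is at least $c\theta$ on $[1,2]^2$. A fixed $f\ge0$ supported in $[1,2]$ then has $\bar V/V\ge1+c\theta$. Measuring $j(f)$ for each field gives $F\le[2\sqrt{V\bar V}/(V+\bar V)]^N$, which proves (i).

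In case (ii) the same comparison and Schur's test give $\bar V(f)=V_{\rm th}(f)+o(1)\|f\|_2^2$ for $f$ supported in the interval. Here $V_{\rm th}$ is $V$ with $|\omega|$ replaced by $\omega\coth\pi\omega$. Both $V$ and $V_{\rm th}$ have the form

$$
\tfrac12\iint K(t-t_1)[f(t)-f(t_1)]^2dt\,dt_1+{\rm const}\,\|f\|_2^2,\qquad 0\le K(\tau)\le\frac1{\pi\tau^2}.
$$

We may call the length of the interval $T+\sqrt T$. Choose a smooth $\psi\ge0$ supported in it, with $|\psi'|\le C/\sqrt T$, whose translates $\psi_l(t)=\psi(t-lT)$ obey $\sum_l\psi_l^2=1$. For $T$-periodic $f$ and $g$ we then have exactly $\int\psi f\,(\psi g)'dt=\int_0^Tfg'dt$. The functions $\sqrt{2/T\omega_j}\,\psi\cos\omega_jt$ and $\sqrt{2/T\omega_j}\,\psi\sin\omega_jt$, with $\omega_j=2\pi j/T$, therefore define canonical oscillators. Their covariances follow from the familiar localization identity (see, e.g., Ref. [14])

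$$
\sum_l\big[(\psi_lf)(t)-(\psi_lf)(t_1)\big]^2=[f(t)-f(t_1)]^2+f(t)f(t_1)\sum_l[\psi_l(t)-\psi_l(t_1)]^2 .
$$

The last sum is at most $\min\{2,C\tau^2/T\}$. Integrate the identity against $K$, over one period in $t$ and all $t_1$. This shows that $V(\psi f)$ and $V_{\rm th}(\psi f)$ equal the corresponding Fourier sums for the periodic function $f$, up to $CT^{-1/2}\int_0^Tf^2dt$.

Keep the $O(T)$ oscillators in a fixed band $0<\omega_-\le\omega_j\le\omega_+$. Up to errors $o(1)$ in operator norm, their covariance matrices are $\Gamma=1$ and $\bar\Gamma={\rm diag}(1+2n_j)$, with $n_j=1/(e^{2\pi\omega_j}-1)$. In a Gaussian state their total number operator obeys $\langle e^{\zeta\hat n}\rangle=\det[1-(e^\zeta-1)(\Gamma-1)/2]^{-1/2}$. Measuring $\hat n$ and using the Cauchy–Schwarz inequality, we get for fixed $\zeta>0$

$$
-\frac{\ln F}{N}\ge-\ln\big[\langle e^{\zeta\hat n}\rangle_\Gamma\,\langle e^{-\zeta\hat n}\rangle_{\bar\Gamma}\big]=\sum_j\ln\big[1+(1-e^{-\zeta})n_j\big]-o(T).
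$$

Divide by $T$ and let $T\to\infty$. Then let $\zeta\to\infty$ and let the band fill the positive axis. The right side tends to $-\int_0^\infty\ln(1-e^{-2\pi\omega})\,d\omega/2\pi=1/24$, which proves (ii). An exponential law of this type was estimated with wave packets, for a different map, in Refs. [2,3].

For our map, $h(t)=\eta_0^{-1}(\ln(1+\sigma\bar w))$. The argument is $t+\mathcal E-a-\ln(1+\dot a)$. For $t\ge1$, where $\dot t\ge1/2$, it differs from $t$ by $O(\epsilon\sqrt\sigma)$, together with three derivatives. Hence

$$
\Theta=1-\Big(\frac{e^t}{e^t+e^\epsilon-1}\Big)^2+O(\epsilon\sqrt\sigma),\qquad t\ge1. \tag{19}
$$

Statement (i) applies with $\theta=c\min(\epsilon,1)$. As $\epsilon\to\infty$, statement (ii) applies on $1\le t\le\epsilon-\sqrt\epsilon$. Together with (3) and (17), *this proves Eq. (1) for all the 2D theories (2), with constants independent of $M$, $\gamma$, $\xi$ and $L$.*

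Back-reaction thus does remove the exponential sensitivity of Ref. [2], as was argued in Ref. [4]. The tolerated fluctuation, however, is $\Delta M\ll\sqrt N\hbar\lambda$. At the value $\Delta M=\kappa\lambda=N\hbar\lambda/12$ proposed there, $F\le e^{-cN}$. The two scales are comparable for a few fields, but they separate at large $N$, where the semiclassical equations are controlled.

We turn to 4D, with Newton's constant set to one. We describe the back-reaction by the Vaidya model [15],

$$
ds^2=-\Big(1-\frac{2m(v)}r\Big)dv^2+2\,dv\,dr+r^2d\Omega_2^2,\qquad \frac{dm}{dv}=-\frac{N\hbar}{768\pi m^2}, \tag{20}
$$

with flat space inside the shell. The fields are s-waves, reflected at $r=0$ and not backscattered, and the rate in (20) is their Hawking luminosity. If $v$ is measured from the end of the evaporation, after which $m=0$, the function $m(v)$ is the same in both space-times. The shells are at $v_0$ and $\bar v_0<v_0$, where $m=M$ and $m=\bar M$. With $S=4\pi M^2/\hbar$ we now put

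$$
\epsilon\equiv\frac{v_0-\bar v_0}{4M}=\frac{24\,\Delta S}{N}\,\big[1+O(\Delta M/M)\big]. \tag{21}
$$

A spherically symmetric hypersurface, parametrized by proper length, obeys (6) with $W=r$, $G=(1-2m/r)/4$ and $n=1/2$. We call it an S-hypersurface if it has three properties:

* It meets the shell at a radius $r_s$ close to $2M$, with $r'<0$.
* It runs to spatial infinity, crossing every outgoing ray that leaves the shell at $r>r_s$.
* $\Pi$ vanishes only once, going from negative to positive values while the hole is evaporating.

Examples are obtained by tilting a late outgoing ray to $dr/dv=(1-2m/r+\varsigma)/2$, with a small constant $\varsigma>0$. Then $\Pi$ has the sign of $1-2m/r-\varsigma$, which increases whenever it vanishes. The curve may be continued outward in any way that keeps $\Pi>0$.

Since $m$ decreases, $G$ increases with $v$. A partner cannot start in the flat region, where $r'>0$, and it starts with $\Pi<0$. The uniqueness statement after (6) then shows that the only partner is the same curve in the $(v,r)$ plane.

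Let $\delta=\Delta M/M+(1-r_s/2M)$ be small, and write $\simeq$ for equality up to a factor $1+O(\delta)$, uniformly in the other variables. Use units with $4M=1$ and put $\rho=2r$. Outgoing rays obey $d\rho/dv=1-4m/\rho$. Let $\rho_*(v)$ be the ray through the inner end of $\Sigma$. Traced back to $\bar v_0$ it stays between $2r_s$ and $4\bar M$, so $\rho_*\simeq1$. For any other ray put $y=\rho-\rho_*$.

A ray that crosses the shell at $(v,\rho)$ left $\Im^-$ at the time $v-\rho$. We may therefore take $t=y(v_0)$ and $\bar t=y(\bar v_0)$ for right-movers. On left-movers $\eta$ is a translation by $\bar D-D=\int4m\,dv/\rho_*\simeq\epsilon$, and $D=\rho_*(v_0)\simeq1$. On right-movers $t-\bar t=\int4m(\rho_*^{-1}-\rho^{-1})\,dv$ approaches the same constant as $1/\bar t$, so (15) applies.

From $dy/dv=4my/\rho\rho_*$ we find

$$
t+\ln t-\bar t-\ln\bar t\simeq\epsilon,\qquad
\Lambda\equiv\frac{\partial y(v)}{\partial\bar t}=\exp\int_{\bar t}^{y(v)}\Big(\frac1y-\frac1{\rho_*+y}\Big)dy\simeq\frac{y\,(1+\bar t)}{\bar t\,(1+y)}. \tag{22}
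$$

Differentiating the ray equation further gives $\eta''/\eta'=-\int8m\rho^{-3}\Lambda\,dv$ and $\{\eta,\bar t\}=\int24m\rho^{-4}\Lambda^2dv$. Since $\Theta=2\{\eta,\bar t\}/\eta'^2$, changing the variable from $v$ to $y$ yields

$$
-\frac{\eta''}{\eta'}\simeq\frac{1+\bar t}{\bar t}\int_{\bar t}^t\frac{2\,dy}{(1+y)^3},\qquad
\Theta\simeq\Big(\frac{1+t}t\Big)^2\int_{\bar t}^t\frac{12\,y\,dy}{(1+y)^5}. \tag{23}
$$

By (22), $t\le(1+A)\bar t$ with $\ln(1+A)\simeq\epsilon$. Up to factors $1+O(\delta)$ we therefore have

$$
\beta\le\bar t(1+\bar t),\qquad
\Big|\frac{\eta''}{\eta'}\Big|\le\min\Big\{\frac{2A}{(1+\bar t)^2},\frac1{\bar t(1+\bar t)}\Big\},\qquad
\eta'\le1+\min\Big\{A,\frac1{\bar t}\Big\},
$$

while $\ln\eta'=\int_{\bar t}^\infty|\eta''/\eta'|\,d\bar t$. For $\epsilon\le1$ every term of $J$ is then $O(\epsilon^2)$. For $\epsilon\ge1$ we split the integrals at $\bar t=1/A$ and $\bar t=1$. The three terms of $J$ are at most $(1+C\delta)[2+\ln(1+A)]$, $C$ and $C\ln(1+\epsilon)$, so that

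$$
J\le(1+C\delta)\,\epsilon+C\ln(1+\epsilon).
$$

In the other direction, (22) and (23) give $\Theta\ge c\min(\epsilon,1)$ on $[1,2]$. As $\epsilon\to\infty$ and $\delta\to0$ they also give $\Theta\to1$ on $\sqrt\epsilon\le t\le(1-C\delta)\epsilon-\sqrt\epsilon$, because there $t\to\infty$ and $\bar t\to0$. By (15), (i) and (ii), *Eq. (1) holds on every S-hypersurface of the model (20), the limit being taken with $\delta\to0$.*

The metric (20) omits the gravitational field of the outgoing radiation, but including it does not prevent the decay of $F$. Following Refs. [15,16], use the outgoing Vaidya metric beyond $r_0=4M$ in both space-times. Its mass is $m(u)$, with $u=v$ at $r_0$, and it keeps its initial value for $u$ before the shell crosses $r_0$. Let $\Sigma$ have its turning point at $r<r_0$ and a constant slope $r'>1$ for $u<v_0$. We require the partner to have $\Pi>0$ for $r\ge r_0$, and we take $\epsilon\to\infty$ with $\delta\to0$ and $N\hbar/M^2\to0$.

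The two curves coincide for $r\le r_0$, as before. Beyond $r_0$ both solve $u'=-1/\big(r'+\sqrt{r'^2-1+2m/r}\,\big)$, so they coincide for $u\ge v_0$. For $\bar v_0<\bar u<v_0$ the same equation gives $d\bar u/du=1+o(1)$, with the next two derivatives $o(1)$.

In $\mathcal M$ these rays cross the shell in the Schwarzschild region, where $u={\rm const}-t-\ln[t+o(1)]$. In $\bar{\mathcal M}$ we apply (23) with $v_0$ replaced by the time at which the ray reaches $r_0$. The passage from $y$ to $\bar u$ involves only the local metric, so $\{\bar t,\bar u\}$ tends to its Schwarzschild value. In Schwarzschild space $\bar te^{\bar t}\propto e^{-\bar u}$, and this value is $-1/2$ once $\bar u-\bar v_0\to\infty$. By the chain rule, $\Theta\to1$ on an interval of length $\epsilon[1-o(1)]$. Statement (ii) again gives $F\le e^{-[1-o(1)]\Delta S}$.

A 4D Planck-mass fluctuation has $\Delta S\simeq8\pi M/M_P$. At fixed $N$, and for any continuation of the hypersurfaces through the shell, both versions of the model therefore give

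$$
|\langle0|\bar0\rangle|^2\le\exp\big\{-[8\pi-o(1)]\,M/M_P\big\}. \tag{24}
$$

If validity means insensitivity of the matter state to Planck-mass fluctuations, as it does in Ref. [4], the conjecture made there fails in these models. The quanta that distinguish the two states are the earliest Hawking quanta, which the heavier hole emitted while losing its excess mass. Equation (24) does not imply anything unusual for an observer at the horizon.

Our results have two limits. The lower bounds on $F$ concern the fields outside the shell, and we make no claim about the state of the infalling matter itself. In 4D we have used Vaidya geometries and s-waves, not a solution of the full semiclassical Einstein equations. Within these limits, and writing $\Delta S$ as the energy difference divided by the Hawking temperature, the 2D and 4D results are the same statement:

*With back-reaction included, the matter state on an S-hypersurface is insensitive to a fluctuation of the black hole's energy if and only if the fluctuation is small compared with $\sqrt N$ times the Hawking temperature.*

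---

[1] G. 't Hooft, Nucl. Phys. B **256**, 727 (1985); **335**, 138 (1990).

[2] E. Keski-Vakkuri, G. Lifschytz, S. D. Mathur and M. E. Ortiz, Phys. Rev. D **51**, 1764 (1995), hep-th/9408039.

[3] G. Lifschytz and M. Ortiz, "Black hole thermodynamics from quantum gravity," hep-th/9510115.

[4] S. Bose, L. Parker and Y. Peleg, "Validity of the semiclassical approximation and back-reaction," gr-qc/9601035.

[5] E. Keski-Vakkuri and S. D. Mathur, "Quantum gravity and turning points in the semiclassical approximation," gr-qc/9604058.

[6] A. Uhlmann, Rep. Math. Phys. **9**, 273 (1976); P. M. Alberti, Lett. Math. Phys. **7**, 25 (1983).

[7] M. Berta, V. B. Scholz and M. Tomamichel, Ann. Henri Poincaré **19**, 1843 (2018).

[8] J. Cruz and J. Navarro-Salas, "Solvable models for radiating black holes and area-preserving diffeomorphisms," hep-th/9512187.

[9] C. G. Callan, S. B. Giddings, J. A. Harvey and A. Strominger, Phys. Rev. D **45**, R1005 (1992).

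[10] S. Bose, L. Parker and Y. Peleg, Phys. Rev. D **52**, 3512 (1995).

[11] J. G. Russo, L. Susskind and L. Thorlacius, Phys. Rev. D **46**, 3444 (1992).

[12] S. Hollands, Lett. Math. Phys. **110**, 713 (2020); L. Panebianco, "A formula for the relative entropy in chiral CFT," arXiv:1911.10136.

[13] M. Takesaki, J. Funct. Anal. **9**, 306 (1972).

[14] E. H. Lieb and H.-T. Yau, Commun. Math. Phys. **118**, 177 (1988).

[15] W. A. Hiscock, Phys. Rev. D **23**, 2813 (1981); **23**, 2823 (1981).

[16] S. A. Hayward, Phys. Rev. Lett. **96**, 031103 (2006).
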